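# Continuous closing of the spin gap in the $S=1/2$ antiferromagnet on the plaquette lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg antiferromagnet with two exchange constants on the plaquette lattice of CaV$_4$O$_9$. We prove that its gap is a Hölder continuous function of the couplings, with exponent $2/5$, uniformly in the size of the lattice. The plaquette and dimer singlet phases each end at a well defined critical coupling. There the singlet–triplet gap vanishes at least as fast as the $2/5$ power of the distance to that coupling. This excludes the conjectured first order transitions at which the gap stays open. The proof rests on a four-spin inequality derived from the Lee–Yang theorem and needs no small parameter.

PACS numbers: 75.10.-b, 75.10.Jm

The spin gap of CaV$_4$O$_9$ [1] drew attention to the square array of four-spin plaquettes known as the CAVO lattice. We label its sites by $(n,e)$, where $n\in\mathbb Z^2$ is a plaquette and $e=\pm e_1,\pm e_2$ is a corner. Plaquette bonds join $(n,e)$ to $(n,e')$ for $e\perp e'$, and dimer bonds join $(n,e)$ to $(n+e,-e)$. The Hamiltonian is

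$$H=J_0\sum_{\rm plaquette}{\bf S}_x\cdot{\bf S}_y+J_1\sum_{\rm dimer}{\bf S}_x\cdot{\bf S}_y ,\qquad J_0=1-\lambda,\quad J_1=\lambda . \tag{1}$$

We use periodic clusters of $L\times L$ plaquettes and $N=4L^2$ spins, with $L\ge4$ even unless stated otherwise. These clusters are bipartite, and translations and quarter turns about plaquette centers carry any site into any other. The difference between the two lowest eigenvalues of $H$ is denoted by $\Delta_L(\lambda)$.

At $\lambda=0$ the ground state is a product of plaquette singlets, and at $\lambda=1$ it is a product of dimer singlets. In both limits $\Delta_L=1$. Meshkov and Foerster [2] compared expansions about these limits with spin wave theory and placed a Néel phase at $0.90<J_1/J_0<1.6$. They conjectured that the singlet phases end in first order transitions with the gap still open. Monte Carlo work [3–5] supports continuous transitions instead, at $J_1/J_0=0.939(1)$ and $1.65(1)$.

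To our knowledge there has been no proof either way, and simulations cannot exclude a sufficiently small residual gap. General stability theorems [6] cover only a neighborhood of the two limits. The recent Lee–Yang gap bounds [7,8] are proportional to an applied staggered field and give nothing at zero field. The proof of the Haldane gap and its extensions [9] address the existence of a gap, whereas our question is how a gap can disappear.

We answer this question with two results. First, there is an absolute constant $C$ such that

$$|\Delta_L(\lambda)-\Delta_L(\lambda')|\le C|\lambda-\lambda'|^{2/5}\qquad\text{for all even }L\text{ and all }\lambda,\lambda'\in[0,1]. \tag{2}$$

Second, there are couplings $0<\lambda_P\le\lambda_D<1$ such that $\Delta_\infty=\lim_L\Delta_L$ exists on $[0,\lambda_P]\cup[\lambda_D,1]$, vanishes at $\lambda_P$ and $\lambda_D$, and obeys

$$\begin{aligned}0<\Delta_\infty(\lambda)&\le C(\lambda_P-\lambda)^{2/5}&&(\lambda<\lambda_P),\\ 0<\Delta_\infty(\lambda)&\le C(\lambda-\lambda_D)^{2/5}&&(\lambda>\lambda_D).\end{aligned} \tag{3}$$

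Section I derives the correlation inequalities and shows that $\Delta_L$ is always the singlet–triplet gap. Sections II and III prove (2) and (3). Throughout, $C$ and $c$ are positive constants independent of $L$ and $\lambda$, whose values may change from line to line.

## I. Lee–Yang inequalities for the ground state

In this section and the next we take $0<\lambda<1$. After rotating one sublattice by $\pi$ about the $y$ axis, we have in terms of Pauli matrices

$$H=-\frac14\sum_{xy}J_{xy}K_{xy},\qquad K_{xy}=X_xX_y-Y_xY_y+Z_xZ_y=4|\Phi\rangle\langle\Phi|-1 .$$

The vector $\Phi=(|00\rangle+|11\rangle)/\sqrt2$ has the same form in the $Z$ and $X$ eigenbases. Total spin will always refer to the unrotated spins.

In the $Z$ basis $e^{-tH}$ has nonnegative entries. By the Marshall–Lieb–Mattis theorem [10], the lowest state at fixed total $S^z$ is unique and has strictly positive components on that sector. The ground state $\psi$ is a unique singlet. We shift $H$ so that $H\psi=0$, write $\langle\cdots\rangle$ for averages in $\psi$, and define

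$$G_{ab}(t)=\langle X_ae^{-|t|H}X_b\rangle ,\qquad g_{ab}(t)=\sqrt{G_{ab}(t)} .$$

Since $X_b\psi\perp\psi$, we have $0\le G_{ab}(t)\le e^{-\Delta_L|t|}$.

Consider any ordered product of factors $e^{-\tau H}$, with $\tau\ge0$, and $2\pm Z_x$. Insert factors $1-iz_jX_{a_j}$ at arbitrary positions, and let $P(z)$ be the ground state average of the result. The parity $\prod_xZ_x$ eliminates odd terms, so $P$ is real and even. It has degree at most one in each $z_j$, and $P(0)>0$. The Lee–Yang theorem of Asano and of Suzuki and Fisher [11] gives

$$P(z)\neq0\quad\text{if all }\ {\rm Im}\,z_j>0 . \tag{4}$$

We recall the proof in the form needed here. In the $X$ basis, with $X=+1$ labeled by $0$, associate to a matrix $A$ the polynomial $\sum A_{\alpha\beta}u^\alpha v^\beta$. Up to positive factors, the polynomials of $1-izX$, $2\pm Z$ and $e^{\tau K}$ are

$$(1-iz)+(1+iz)uv,\qquad 2(1+uv)\pm(u+v),$$

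$$(1+u_1v_1)(1+u_2v_2)+q(1+u_1u_2)(1+v_1v_2),\qquad q\ge0 .$$

None of them vanishes when ${\rm Im}\,z>0$ and all $u,v$ lie in the open unit disk. For the first two this is immediate. The third equals $(1+u_1u_2)(1+u_2v_2)[m(u_1)+q\,m(v_2)]$, where $m(\zeta)=(1+v_1\zeta)/(1+u_2\zeta)$ maps the unit disk onto a convex set that avoids zero.

Summing over a matrix index replaces $c_0+c_1u+c_2v+c_3uv$ by $c_0+c_3$. If the former has no zeros, setting $u=v$ shows that $c_0\neq0$ and $|c_3|\le|c_0|$. Hence $c_0+\zeta c_3\ne0$ for $|\zeta|<1$. By Hurwitz's theorem, $c_0+c_3$ is either zero-free in the remaining variables or identically zero. The Trotter formula and $|\psi\rangle\langle\psi|=\lim_{\beta\to\infty}e^{-\beta H}$ express $P$ as a limit of such contractions. Since $P(0)>0$, Hurwitz's theorem gives (4).

Now fix real values of all variables except $z_j$ and $z_k$. The polynomial $P=c_0+c_1z_j+c_2z_k+c_3z_jz_k$ either vanishes identically or still has no zeros with both variables in the upper half plane. At a root,

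$${\rm Im}\,z_j=-(c_1c_2-c_0c_3)\,{\rm Im}\,z_k\,/\,|c_1+c_3z_k|^2 .$$

Therefore $c_1c_2\ge c_0c_3$, which is the Rayleigh inequality of the theory of stable polynomials [12]:

$$\partial_jP\,\partial_kP-P\,\partial_j\partial_kP\ge0\qquad\text{for real }z . \tag{5}$$

We apply (5) to four insertions, for which

$$P/P(0)=1-\sum_{j<k}G_{jk}z_jz_k+G_{1234}z_1z_2z_3z_4 .$$

All the correlations $G$ are nonnegative, and $g$ again denotes their square roots. With $j,k=1,2$, Eq. (5) reads

$$\begin{aligned}&G_{13}G_{23}z_3^2+G_{14}G_{24}z_4^2+G_{12}+G_{34}G_{1234}z_3^2z_4^2\\&\qquad+(G_{13}G_{24}+G_{14}G_{23}-G_{12}G_{34}-G_{1234})\,z_3z_4\ge0 .\end{aligned}$$

Divide by $z_3z_4>0$ and take the infimum over $z_3/z_4$ and $z_3z_4$ independently. The first line becomes $2g_{13}g_{23}g_{14}g_{24}+2g_{12}g_{34}g_{1234}$. Completing the squares, we find

$$|g_{1234}-g_{12}g_{34}|\le g_{13}g_{24}+g_{14}g_{23}. \tag{6}$$

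Deducing correlation inequalities from Lee–Yang zeros goes back to Newman [13], and a similar discriminant argument for homogeneous polynomials occurs in [12].

Next we bound the effect of a bond energy on a two-spin correlation. Let $X_1,X_2$ sit at arbitrary sites and imaginary times, and place a bond $xy$ at a third time. With time ordering understood, we claim that

$$\big|\langle X_1X_2K_{xy}\rangle-G_{12}\langle K_{xy}\rangle\big|\le C(g_{12}\eta+\eta^2),\qquad \eta=(g_{1x}+g_{1y})(g_{2x}+g_{2y}). \tag{7}$$

For the term $X_xX_y$ this follows directly from (6). The terms $-Y_xY_y$ and $Z_xZ_y$ contribute equally, by invariance under spin rotations about the $x$ axis. It remains to treat $Z_xZ_y$.

For $\sigma=(\sigma_x,\sigma_y)\in\{\pm1\}^2$ put

$$O_\sigma=(2+\sigma_xZ_x)(2+\sigma_yZ_y),\qquad n_\sigma=\langle O_\sigma\rangle,\qquad h_\sigma=\sqrt{\langle X_1X_2O_\sigma\rangle/n_\sigma}.$$

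Use (6) for the product containing $O_\sigma$, with points 3 and 4 on site $x$, immediately before and after $O_\sigma$. We have $X_xO_\sigma X_x=O_{\sigma'}$, where $\sigma'$ has $\sigma_x$ reversed. The left side of (6) is therefore $(n_{\sigma'}/n_\sigma)^{1/2}|h_{\sigma'}-h_\sigma|$.

The matrix $O_\sigma$ is diagonal with entries in $[1,9]$, and all other factors have nonnegative entries. So the right side is at most $18g_{1x}g_{2x}/n_\sigma$, and $|h_{\sigma'}-h_\sigma|\le18g_{1x}g_{2x}$. The same holds at $y$, so the four numbers $h_\sigma$ differ by at most $18\eta$.

Since $\sum_\sigma O_\sigma=16$, the correlation $G_{12}$ is a weighted mean of the $h_\sigma^2$. Hence $|h_\sigma-g_{12}|\le18\eta$. Finally $4Z_xZ_y=\sum_\sigma\sigma_x\sigma_yO_\sigma$, so that

$$\langle X_1X_2Z_xZ_y\rangle-G_{12}\langle Z_xZ_y\rangle=\frac14\sum_\sigma\sigma_x\sigma_y\,n_\sigma\,(h_\sigma^2-g_{12}^2).$$

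This proves (7).

We must also show that $G$ detects the lowest excitation. Put $Q(z)=\prod_a(1-iz_aX_a)$ and $F_n(z)=\langle n|Q(z)|\psi\rangle$, where the $|n\rangle$ are real eigenvectors with energies $E_n$, and $|0\rangle=\psi$. Apply (5) to

$$\langle Q(z)e^{-tH}Q(z')\rangle=\sum_ne^{-tE_n}F_n(z)F_n(z')$$

in the variables $z_a,z_a'$ at real $z'=z$. Lagrange's identity gives

$$\sum_{m<n}e^{-t(E_m+E_n)}(F_m\partial_aF_n-F_n\partial_aF_m)^2\le0 .$$

Suppose that all states of energy $\Delta_L$ are singlets. They then have the parity of $\psi$, so their $F_n$ are real, as is $F_0$. Letting $t\to\infty$ forces $F_0\partial_aF_n=F_n\partial_aF_0$ for each such $n$ and every $a$. Thus $F_n/F_0$ is constant near $z=0$, and $F_n(0)=0$ gives $F_n\equiv0$.

However, products of the $X_a$ span all matrices diagonal in the $X$ basis. By [10], with $x$ as quantization axis, $\psi$ has no vanishing component in the sector $S^x=0$. The vectors $Q(z)\psi$ therefore span this sector, which contains every singlet. This is a contradiction.

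The first excited level thus contains a state with $S^z=1$. This state is the lowest of its sector and so has positive components. Its overlap with $X_a\psi$ is then positive, and it is a triplet.

Write the projection of $X_a\psi$ onto the first excited level as $\kappa\phi$, with $\|\phi\|=1$. The number $\kappa\in(0,1]$ does not depend on $a$, by symmetry. In (7), put points 1 and 2 on site $a$ at times $\pm t$ and the bond at time zero. Multiply by $e^{2t\Delta_L}$ and let $t\to\infty$. Since $\lim e^{t\Delta_L}G_{ax}(t)\le\kappa^2$, we get

$$|\langle\phi|K_{xy}|\phi\rangle-\langle K_{xy}\rangle|\le C\kappa .$$

Summing over bonds gives $\Delta_L\le CN\kappa$. We arrive at

$$G_{aa}(t)\ge\kappa^2e^{-\Delta_L|t|},\qquad \kappa\ge c\,\Delta_L/N . \tag{8}$$

## II. Differential inequality for the gap

In $\varphi^4$ theory the continuity of the mass is proved by differentiating a correlation function and using the Lebowitz inequality [14]. We follow this strategy with (7) in place of that inequality.

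First order perturbation theory gives

$$\partial_\lambda G_{ab}(t)=\frac14\sum_{xy}(\partial_\lambda J_{xy})\int_{-\infty}^\infty ds\,\big[\langle X_a(t)X_b(0)K_{xy}(s)\rangle-G_{ab}(t)\langle K_{xy}\rangle\big].$$

Let $d(a,b)$ be the graph distance. For kernels invariant under the lattice symmetries define

$$(f\circ f')_{ab}(t)=\sum_{d(x,y)\le1}\int ds\,f_{ax}(t-s)f'_{yb}(s),\qquad \|f\|_q^q=\sum_b\int dt\,|f_{ab}(t)|^q .$$

Because all sites are equivalent, this norm does not depend on $a$, and summing over $a$ instead of $b$ gives the same value. Young's inequality therefore bounds $\|f\circ f'\|_q$ by both $4\|f\|_1\|f'\|_q$ and $4\|f\|_q\|f'\|_1$. Equation (7) yields the pointwise bound

$$|\partial_\lambda G|\le C\,[\,g\cdot(g\circ g)+G\circ G\,]. \tag{9}$$

Fix $\lambda_0$, write $\Delta=\Delta_L(\lambda_0)$, and choose $0<\varepsilon<\min(1,\Delta)$. We follow the quantity

$$B(\lambda)=\|p\,w\,g\|_2,\qquad w=e^{(\Delta-\varepsilon)|t|/2},\qquad p=\big(1+\varepsilon|t|+\varepsilon d(a,b)\big)^2 .$$

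By (8) and $G\le e^{-\Delta_L|t|}$, it is finite exactly when $\Delta_L(\lambda)>\Delta-\varepsilon$. It is continuous on that set of $\lambda$.

In a convolution, let $w_1,p_1$ and $w_2,p_2$ be the weights of the two factors. The triangle inequality gives $w\le w_1w_2$ and $p\le2(p_1+p_2)$. Hence

$$\|pw\,(g\circ g)\|_2\le CB\,\|wg\|_1,\qquad \|p^2w^2\,(G\circ G)\|_1\le CB^4 .$$

A ball of radius $r\ge1$ has at most $Cr^2$ sites, so $\|wg\|_1\le B\,\|1/p\|_2\le C\varepsilon^{-3/2}B$. We multiply (9) by $p^2w^2$, sum and integrate, and use the Schwarz inequality on the first term. The result is

$$B(\lambda)^2\le B(\lambda_0)^2+C\left|\int_{\lambda_0}^{\lambda}\big(\varepsilon^{-3/2}B^3+B^4\big)\,d\lambda'\right| . \tag{10}$$

We now estimate the initial value $B(\lambda_0)$. For a set of sites $V$ put $A_V=\sum_{x\in V}X_x$. Only bonds touching $V$ contribute to the double commutator in the sum rule

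$$\Delta\|A_V\psi\|^2\le\langle A_VHA_V\rangle=\tfrac12\langle[A_V,[H,A_V]]\rangle\le C|V| . \tag{11}$$

A single site gives $\Delta\le C$. The whole lattice gives

$$\sum_bG_{ab}(t)\le C\Delta^{-1}e^{-\Delta|t|}. \tag{12}$$

We need spatial decay with the same prefactor. For this we adapt the Gaussian smoothing argument of [15]. It uses the Lieb–Robinson bound, which states that for $x\ne y$ and an absolute constant $v$,

$$\|[e^{isH}X_xe^{-isH},X_y]\|\le Ce^{-d(x,y)}(e^{v|s|}-1). \tag{13}$$

Let $t,T>0$, and let $\rho$ be the centered Gaussian density of variance $\Delta/T$. Convolve the identity

$${\rm sgn}(E)\,e^{-t|E|}=\frac2\pi\int_0^\infty \frac{s\sin(sE)}{s^2+t^2}\,ds$$

with $\rho$, and compare with the convolution of $e^{-tE}$. For $E\ge\Delta$ this gives

$$\begin{aligned}&\left|e^{-tE}-\frac2\pi\int_0^\infty\frac{s\sin(sE)}{s^2+t^2}\,e^{-\Delta(s^2+t^2)/2T}ds\right|\\&\qquad=e^{-\Delta t^2/2T}\int_0^\infty2\cosh(ty)\,\rho(E+y)\,dy\le e^{-\Delta T/2},\end{aligned} \tag{14}$$

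because $\rho(E+y)\le e^{-\Delta T/2}\rho(y)$ for $y\ge0$.

Let $\Sigma_R(t)$ be the sum of $G_{ab}(t)$ over the shell $R\le d(a,b)<2R$, where $R\ge1$ and the shell is not empty. Choose

$$V=\{x:d(a,x)\le R/4\},\qquad V'=\{y:3R/4\le d(a,y)\le9R/4\},\qquad T=R/4v .$$

These sets are at least $R/2$ apart. Both have at most $CR^2$ sites, and $|V|\ge cR^2$. The shell around any $x\in V$ lies in $V'$, so

$$|V|\,\Sigma_R(t)\le\langle A_Ve^{-tH}A_{V'}\rangle .$$

Insert (14) on the right, with $E$ replaced by $H$. By (11), $M=\|A_V\psi\|\,\|A_{V'}\psi\|\le CR^2/\Delta$, and $|\langle A_V\sin(sH)A_{V'}\rangle|\le M$. Since the matrices are real, this average also has half the modulus of $\langle[e^{isH}A_Ve^{-isH},A_{V'}]\rangle$. Using $M$ for $s>T$ and (13) for $s<T$, we obtain

$$|V|\,\Sigma_R(t)\le Me^{-\Delta T/2}\Big(1+\frac1{\Delta T}\Big)+CR^4e^{-R/4}.$$

If $\Delta T\ge1$, this and $\Delta\le C$ imply

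$$\Sigma_R(t)\le C\Delta^{-1}e^{-c\Delta R}. \tag{15}$$

If $\Delta T<1$, Eq. (15) already follows from (12).

The geometric mean of (12) and (15), with weight $\varepsilon/2\Delta$ on the latter, gives

$$w^2\,\Sigma_R(t)\le C\Delta^{-1}e^{-\varepsilon|t|/2-c\varepsilon R}.$$

We use (12) for $d(a,b)<1/\varepsilon$ and this bound for the shells $R=2^j/\varepsilon$, $j\ge0$. The sum over $j$ converges, and the time integral supplies a factor $1/\varepsilon$. Thus

$$B(\lambda_0)^2\le\frac{C}{\Delta\varepsilon}\le\frac{C_1^2}{\varepsilon^2} \tag{16}$$

with an absolute constant $C_1$.

As long as $B\le2C_1/\varepsilon$, the integrand of (10) is at most $C\varepsilon^{-9/2}$. So for a sufficiently small absolute constant $c_*$, the function $B$ cannot reach $2C_1/\varepsilon$ within $|\lambda-\lambda_0|\le c_*\varepsilon^{5/2}$ while it remains continuous.

Suppose that the gap first reaches $\Delta-\varepsilon$ at a point $\lambda_1$ of this interval. Fatou's lemma gives $B(\lambda_1)\le2C_1/\varepsilon$, whereas (8) gives $B(\lambda_1)=\infty$. We conclude that

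$$\Delta_L(\lambda)>\Delta_L(\lambda_0)-\varepsilon\qquad\text{for }|\lambda-\lambda_0|\le c_*\varepsilon^{5/2}. \tag{17}$$

Given $\lambda$ and $\lambda_0$, take $\varepsilon=(|\lambda-\lambda_0|/c_*)^{2/5}$. If $\varepsilon<\min(1,\Delta)$, then (17) applies. Otherwise $\Delta\le C\varepsilon$. In both cases $\Delta_L(\lambda)\ge\Delta_L(\lambda_0)-C\varepsilon$. Exchanging the two couplings proves (2). The endpoints $0$ and $1$ are included by continuity of the eigenvalues at fixed $L$.

## III. From finite clusters to the infinite lattice

It remains to show that the gap converges as $L\to\infty$ and that it does close. We use quasi-adiabatic continuation [16] in the following form. For each $\gamma>0$ there is a real function $W(t)$, decaying faster than any power, which defines a unitary $U(\lambda)$ by

$$\partial_\lambda U=iDU,\qquad U(0)=1,\qquad D=\int dt\,W(t)\,e^{itH}(\partial_\lambda H)e^{-itH}.$$

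Whenever $\Delta_L\ge\gamma$ on $[0,\lambda]$, this unitary maps the plaquette product state to the ground state at $\lambda$. We define $U$ by the same formula for every $L$, even or odd, with or without a gap. Let $\omega_L$ denote averages in the image of the plaquette state.

These states depend only weakly on $L$. If $L'\ge L$ and $A$ is supported in a ball of radius $L/4$, then for every $k$

$$|\omega_L(A)-\omega_{L'}(A)|\le C_{k,\gamma}\|A\|L^{-k}. \tag{18}$$

This is the standard locality estimate for the flow [16,17]. By the Lieb–Robinson bound, the contribution of a bond to $D$ changes by less than any power of $1/r$ when $H$ is restricted to distance $r$ from that bond. Thus $D$ is an interaction that decays faster than any power, uniformly in $L$. It therefore obeys a Lieb–Robinson bound with arbitrary power decay [17]. By Duhamel's formula, dropping the terms not contained in the concentric ball of radius $L/2$ changes $U^\dagger AU$ by $O(L^{-k})\|A\|$. The remaining terms and the initial state on that ball are the same on both clusters, which gives (18).

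We first show that *no sequence of even clusters with $L\to\infty$ has $\Delta_L\ge\gamma>0$ on all of $[0,1]$*. The argument uses a point group quantum number, in the manner of Yao and Kivelson [18].

Consider the quarter turn about a plaquette center, acting on the unrotated spins. The ground state of a plaquette is the singlet formed from the triplets on its two diagonals. It is symmetric under their exchange, so the plaquette product state has eigenvalue $+1$. In the dimer state, orient the singlets along $+e_1$ and $+e_2$. The quarter turn sends these directions to $+e_2$ and $-e_1$, and so reverses one singlet per plaquette. Its eigenvalue is $(-1)^{L^2}$.

The unitary $U$ commutes with the quarter turn. For odd $L$ the state $\omega_L$ at $\lambda=1$ is therefore orthogonal to the dimer state. It contains at least one triplet on the $2L^2$ dimer bonds, so some bond has triplet probability at least $1/(2L^2)$. If the even cluster of size $L+1$ had gap at least $\gamma$ on $[0,1]$, the same probability would vanish there. For large $L$ this contradicts (18) with $k=3$.

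Next we compare gaps at different sizes. Let $L\le L'\le2L$ be even, and suppose that both gaps are at least $\gamma$ on $[0,\lambda]$. We claim that for $L\ge L_0(\gamma)$

$$|\Delta_L(\lambda)-\Delta_{L'}(\lambda)|<L^{-1/2}. \tag{19}$$

Suppose not, and let $\delta$ be the smaller gap. Fix a smooth function $f$ supported in $(-1,1)$ with $f(0)=1$. On each cluster define

$$A=\int dt\,u(t)\,e^{itH}X_ae^{-itH},\qquad \int dt\,u(t)\,e^{itE}=f\big(\sqrt L\,(E-\delta)\big).$$

Then $A\psi=f(\sqrt L\,(H-\delta))X_a\psi$. This vanishes on the cluster with the larger gap. On the other cluster, (8) gives $\|A\psi\|^2\ge\kappa^2\ge c\gamma^2L^{-4}$.

The integral of $|u|$ is independent of $L$, and its part from $|t|>cL$ is smaller than any power of $1/L$. By the Lieb–Robinson bound, the two operators $A$ are within $O(L^{-k})$ of one common operator supported in a ball of radius $L/4$. Applying (18) to $A^\dagger A$ with $k=5$ gives a contradiction, which proves (19).

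Increase $L_0$ so that $4L_0^{-1/2}<\gamma$. Suppose now that a single even $L\ge L_0$ has $\Delta_L\ge2\gamma$ on $[0,\lambda]$. For even $L'\in[L,2L]$, the gap $\Delta_{L'}$ starts from $\Delta_{L'}(0)=\Delta_L(0)$. It cannot fall to $\gamma$ on this interval, because (19) would fail at the first point where it did.

We repeat this step from $2L,4L,\dots$. The errors add up to $\sum_j(2^jL)^{-1/2}<4L^{-1/2}$, so all larger even clusters have gap above $\gamma$ on $[0,\lambda]$. Equation (19) then applies at every larger size, and the gaps form a uniformly Cauchy sequence. We have obtained the finite size criterion

$$\min_{[0,\lambda]}\Delta_L\ge2\gamma\ \text{ for one even }L\ge L_0(\gamma)\quad\Longrightarrow\quad|\Delta_\infty-\Delta_L|\le4L^{-1/2}\ \text{ on }[0,\lambda]. \tag{20}$$

Finally, define

$$\lambda_P=\sup\Big\{\lambda\in[0,1]:\ \limsup_{L\to\infty}\,\min_{[0,\lambda]}\Delta_L>0\Big\}.$$

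Equation (2) and $\Delta_L(0)=1$ give $\lambda_P>0$. By (20), the gaps converge uniformly to a positive limit on every interval $[0,\lambda]$ with $\lambda<\lambda_P$.

Suppose that $\Delta_L(\lambda_P)$ stayed bounded away from zero along some sequence of sizes. By (2) the same would hold on a fixed neighborhood of $\lambda_P$, and hence on the union of this neighborhood with $[0,\lambda_P]$. For $\lambda_P<1$ this contradicts the definition of $\lambda_P$. For $\lambda_P=1$ it contradicts the quarter turn argument.

Thus $\Delta_L(\lambda_P)\to0$, and $\lambda_P<1$ because $\Delta_L(1)=1$. Equation (2) now gives the first line of (3). The second line follows in the same way, starting the flow from the dimer state. Since $\Delta_\infty>0$ on $(\lambda_D,1]$, we have $\lambda_P\le\lambda_D$.

## IV. Discussion

Equation (3) rules out the scenario of [2], in which a singlet state with a finite gap is overtaken in energy by a competing state. Nor can such an event occur inside either singlet interval. By (11), the squared staggered magnetization per site is at most $C/(N\Delta_L)$. The same sum rule applied to $\partial_\lambda H$ bounds the second derivative of the energy per site by $C/\Delta_L^2$. Néel order and kinks of the energy are therefore confined to $[\lambda_P,\lambda_D]$, and the triplet gap goes continuously to zero as this interval is approached from either side.

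If the gap vanishes as $|\lambda-\lambda_c|^{z\nu}$, our result gives

$$z\nu\ge 2/5 .$$

This agrees with the Monte Carlo values $z\approx1$ and $\nu=0.695(30)$ [4]. It excludes the value $1/3$ associated with first order scaling in three space-time dimensions [19].

The crossing of two singlet levels in a five-plaquette cluster was taken in [2] as support for a first order transition. Section III shows that such a crossing is forced on every periodic cluster with fourfold symmetry and an odd number of plaquettes, because the two limiting states have opposite rotation eigenvalues. It carries no information about the order of the transitions on the infinite lattice.

Sections I and II use little of the geometry. They require a connected bipartite lattice of bounded degree with equivalent sites, and antiferromagnetic couplings linear in $\lambda$. They also require that balls of radius $r$ contain at most $Cr^{d}$ sites and grow by a bounded factor when $r$ is doubled. If the square in $p$ is replaced by a power above $(d+1)/2$, then $\|1/p\|_2\le C\varepsilon^{-(d+1)/2}$, and (2) holds with exponent $2/(d+3)$.

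Higher spins are covered by writing each spin $S$ as a sum of $2S$ spins $1/2$. The lowest states with $S^z=0$ and $S^z=1$ are positive and unique, and hence symmetric within each site. By Section I the gap is then unchanged. For example, the uniform gap of even spin-one rings [9] survives sufficiently weak antiferromagnetic coupling of the rings into a square or cubic lattice.

Three questions remain open. We have not evaluated the constants, so the Monte Carlo estimates remain the best numerical values of the phase boundaries. We have not proved Néel order between the singlet phases, or even that $\lambda_P<\lambda_D$. Nor have we excluded a jump of the order parameter or of the slope of the energy exactly at a point where the gap has already closed.
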